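# Pathwise Stieltjes integrals by summing over excursions: a short proof of the Chen–Leskelä–Viitasaari theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Leskelä and Viitasaari proved that the Riemann–Stieltjes sums of $f(X)$ against a Hölder process $Y$ converge to Zähle's fractional integral, where $f$ has locally finite variation and may be discontinuous. We give a short proof by writing down the limit. When $f$ is the indicator of a half-line, the limit is the sum of the increments of $Y$ over the excursion intervals of $X$. One elementary inequality bounds the error for all partitions at once, and Fubini's theorem gives the general case. The argument needs fewer hypotheses than the original and yields almost sure convergence along all tagged partitions simultaneously.

## 1. The theorem, earlier proofs, and what is new

Fix $T>0$, and write $[g]_\beta$ for the $\beta$-Hölder seminorm of $g$. For an interval $J\subset[0,T]$ with endpoints $a\le b$, put $|J|=b-a$ and $\Delta_Jg=g(b)-g(a)$. Both are zero if $J$ is empty.

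A tagged partition $\pi$ of $[0,T]$ has cells $Q_i=[t_{i-1},t_i]$, tags $\xi_i\in Q_i$ and mesh $\|\pi\|=\max_i|Q_i|$. Its Riemann–Stieltjes sum is
$$S_\pi(h,g)=\sum_i h(\xi_i)\,\Delta_{Q_i}g .$$
We write $(\mathrm{ZS})\int$ for Zähle's integral [11], whose definition is recalled in Section 4.

Consider the following hypotheses on a real process $X$ and a function $f:\mathbb R\to\mathbb R$.

- **(H1)** For almost every $t$, $X_t$ has a density $p_t$ with $\sup_x p_t(x)\le\hat p_t$, where $\int_0^T\hat p_t\,dt<\infty$.
- **(H2)** $E|X_t-X_s|^r\le K^r|t-s|^{Hr}$ for all $s,t$, where $H\in(0,1]$, $r>1/H$ and $K<\infty$.
- **(H3)** For some $\epsilon\ge0$ and $c_0<\infty$, we have $\sup_{|x|\ge\epsilon/2}p_t(x)\le c_0$ for almost every $t$, and $f$ is Lipschitz on $(-\epsilon,\epsilon)$.

The main theorem of [3] is the following.

**Theorem A** (Chen–Leskelä–Viitasaari [3, Theorem 3.5]). *Assume (H1)–(H3). Suppose that $f$ has locally finite variation and that $f(X_{0+})=\lim_{t\downarrow0}f(X_t)$ exists almost surely. Let $Y$ be a Hölder continuous process of order $\beta>1-(H-1/r)$. Then, for every sequence of tagged partitions with $\|\pi_n\|\to0$,*
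$$S_{\pi_n}(f\circ X,Y)\longrightarrow(\mathrm{ZS})\int_0^Tf(X_t)\,dY_t$$
*in probability. The convergence is almost sure if $\sum_n\|\pi_n\|^a<\infty$ for some $a<\frac{rH}{1+r}-(1-\beta)$.*

We prove a stronger statement.

**Theorem 1.** *Let $X$ and $Y$ have Hölder continuous paths of orders $\alpha,\beta\in(0,1]$ with $\alpha+\beta>1$. Assume (H1), and let $f$ have locally finite variation. Then the following hold with probability one.*

*(a) The classical Riemann–Stieltjes integral $L=\int_0^Tf(X_t)\,dY_t$ exists, that is,*
$$\lim_{\delta\downarrow0}\ \sup_{\|\pi\|\le\delta}\big|S_\pi(f\circ X,Y)-L\big|=0 .$$

*(b) If $f(X_{0+})$ exists, then $(\mathrm{ZS})\int_0^Tf(X_t)\,dY_t$ exists and equals $L$.*

Thus neither (H3) nor the summability of the meshes is needed. Hypothesis (H2) serves only to make $X$ Hölder continuous.

### Earlier proofs

The proof in [3] first extends an inequality of Avikainen [1] to bound $E|f(X_t)-f(X_s)|$. It then estimates a fractional Sobolev norm of the interpolation error by summing over pairs of cells, and applies a duality bound for Zähle's integral. The existence of that integral comes from a separate Gagliardo seminorm estimate.

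The simplest earlier approaches I know of are Yaskov's. In [9] he proves a general Young-type convergence criterion by repeated bisection, and applies it to fractional Brownian motion through an estimate of crossing probabilities. In [10] he extends the results of [3] using Riemann–Stieltjes approximations and controls, without fractional calculus. I know [10] only through its description in [6], so I claim no priority for the *statement* of Theorem 1.

Hinz, Tölle and Viitasaari [6] extend the fractional Sobolev method to higher dimensions. Their result on Riemann–Stieltjes sums concerns the case where $f\circ X$ has a Hölder continuous version.

### What is new

The contribution is the proof, and in particular the error bound in Lemma 2. Each sum is compared directly with an explicit limit, so partitions are never refined or compared with each other. The proof uses no sewing lemma, Young–Loève inequality, crossing-probability estimate or Sobolev norm. The same excursion decomposition gives both the convergence and the identification with Zähle's integral.

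Theorem 1 is proved using only elementary measure theory. To deduce Theorem A we also use Kolmogorov's continuity theorem.

Several ingredients have precedents.

- Picard [7] represented Young integrals through the excursions of a path above every level.
- Summability conditions on the complement of a thin closed set go back to Besicovitch and Taylor [2]. Harrison and Norton [5] used related conditions to integrate over fractal boundaries.
- The negative-moment bound in Section 3, and its use together with the Hölder continuity of $X$, appear in [3].

## 2. One level

This section is deterministic. Fix a continuous path $X$, a level $y\in\mathbb R$ and an exponent $\theta\in(0,1)$. Put
$$F_y=\{t\in[0,T]:X_t=y\},\qquad d_y(t)=\operatorname{dist}(t,F_y).$$
We use the conventions $\operatorname{dist}(t,\emptyset)=\infty$, $\infty^{-\theta}=0$ and $0^{-\theta}=\infty$. Let $\mathcal E_y$ be the countable family of *excursion intervals* above $y$, that is, the connected components of $\{t\in[0,T]:X_t>y\}$.

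If the closure of an interval $J\subset[0,T]$ meets $F_y$, then $d_y\le|J|$ on $J$. Hence
$$|J|^{1-\theta}\le\int_Jd_y(t)^{-\theta}\,dt. \tag{1}$$
This inequality drives the proof, because its right side is additive in $J$.

Suppose that a closed interval $Q\subset[0,T]$ meets $F_y$. Then (1) applies to every nonempty $J\cap Q$ with $J\in\mathcal E_y$. Indeed, move from a point of $J\cap Q$ to a nearest point of $F_y\cap Q$. By continuity, we stay in $J\cap Q$ until we arrive. Since the excursion intervals are disjoint,
$$\sum_{J\in\mathcal E_y}|J\cap Q|^{1-\theta}\le\int_Qd_y(t)^{-\theta}\,dt. \tag{2}$$
Taking $Q=[0,T]$, and allowing for the case $F_y=\emptyset$, in which there is at most one excursion, we get
$$\sum_{J\in\mathcal E_y}|J|^{1-\theta}\le T^{1-\theta}+\int_0^Td_y(t)^{-\theta}\,dt. \tag{3}$$

**Lemma 2.** *Suppose that $\int_0^Td_y^{-\theta}\,dt<\infty$ and $[Y]_{1-\theta}<\infty$. Let $\chi:[0,T]\to\{0,1\}$ equal $1$ where $X>y$ and $0$ where $X<y$. Then the series*
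$$A(y)=\sum_{J\in\mathcal E_y}\Delta_JY$$
*converges absolutely, and every tagged partition with $\|\pi\|\le\delta$ satisfies*
$$|S_\pi(\chi,Y)-A(y)|\le2[Y]_{1-\theta}\int_{\{d_y\le\delta\}}d_y(t)^{-\theta}\,dt .$$

*Proof.* By (3), this series and those below converge absolutely. Cutting each excursion interval at the partition points gives
$$S_\pi(\chi,Y)-A(y)=\sum_i\Big(\chi(\xi_i)\,\Delta_{Q_i}Y-\sum_{J\in\mathcal E_y}\Delta_{J\cap Q_i}Y\Big).$$
If $Q_i$ misses $F_y$, then either $X<y$ throughout $Q_i$, or $Q_i$ lies in a single excursion interval. In both cases the bracket vanishes.

If $Q_i$ meets $F_y$, then $Q_i\subset\{d_y\le\delta\}$. By (1) and (2), each of the two terms in the bracket has absolute value at most $[Y]_{1-\theta}\int_{Q_i}d_y^{-\theta}\,dt$. Now sum over $i$. ∎

## 3. All levels: proof of Theorem 1(a)

Fix $\theta\in(1-\beta,\alpha)$, so that $[Y]_{1-\theta}<\infty$.

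**Reduction.** Replacing $f(x)$ by $f(\max(-N,\min(x,N)))$ does not change $f\circ X$ on the event $\{\sup_t|X_t|\le N\}$. These events, for $N\in\mathbb N$, cover the probability space. The truncated function is a difference of two bounded nondecreasing functions. By linearity, we may therefore assume that $f$ is bounded and nondecreasing.

Put $m=\inf f$ and $M=\sup f$. For $m<z<M$ define
$$y(z)=\inf\{x:f(x)>z\}\in\mathbb R,\qquad\chi_z(t)=\mathbf 1\{f(X_t)>z\}.$$
Then $\chi_z=1$ where $X>y(z)$, and $\chi_z=0$ where $X<y(z)$. Moreover,
$$f(X_t)=m+\int_m^M\chi_z(t)\,dz\qquad\text{for every }t, \tag{4}$$
whatever values $f$ takes at its jumps.

**The probabilistic step.** We claim that almost surely
$$\int_m^M\!\!\int_0^Td_{y(z)}(t)^{-\theta}\,dt\,dz<\infty. \tag{5}$$
Put $\lambda=\theta/\alpha<1$. If $F_y\ne\emptyset$, then $|X_t-y|\le[X]_\alpha\,d_y(t)^\alpha$. So in all cases
$$d_y(t)^{-\theta}\le(1+[X]_\alpha)^\lambda\,|X_t-y|^{-\lambda}.$$
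By (H1), for almost every $t$ and all $y$,
$$E|X_t-y|^{-\lambda}\le1+\hat p_t\int_{-1}^1|w|^{-\lambda}\,dw .$$
Thus $\int_m^M\int_0^T|X_t-y(z)|^{-\lambda}\,dt\,dz$ has finite expectation, which proves (5).

**Conclusion.** Fix an outcome for which (5) holds, and define
$$L=m\,(Y_T-Y_0)+\int_m^M\sum_{J\in\mathcal E_{y(z)}}\Delta_JY\;dz. \tag{6}$$
This converges absolutely by (3) and (5). By (4) and Lemma 2, which applies for almost every $z$,
$$\sup_{\|\pi\|\le\delta}|S_\pi(f\circ X,Y)-L|\le2[Y]_{1-\theta}\,W_\theta(\delta), \tag{7}$$
where
$$W_\theta(\delta)=\int_m^M\!\!\int_0^Td_{y(z)}(t)^{-\theta}\,\mathbf 1\{d_{y(z)}(t)\le\delta\}\,dt\,dz .$$
By (5), $d_{y(z)}(t)>0$ for almost every $(t,z)$. Dominated convergence now gives $W_\theta(\delta)\to0$ as $\delta\downarrow0$. ∎

*Measurability.* We have $d_y(t)\le h$ exactly when $y$ lies between the minimum and maximum of $X$ on $[t-h,t+h]\cap[0,T]$. Hence $d_y(t)$ is jointly measurable in $(\omega,t,y)$. For a fixed path, enumerate the rationals in $(0,T)$ and index each excursion interval by the first rational it contains. The endpoints of the excursion containing a given time are monotone in $y$. So the sums over $\mathcal E_{y(z)}$ used here and below are measurable in $z$.

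## 4. Identification with Zähle's integral

Keep the same $\theta$. For $u\in L^1(0,T)$ and $a\in[0,T]$, put
$$I^\theta u(t)=\frac1{\Gamma(\theta)}\int_0^t(t-s)^{\theta-1}u(s)\,ds,\qquad k_a(t)=\frac{(t-a)^{-\theta}}{\Gamma(1-\theta)}\,\mathbf 1\{t>a\}.$$
The operator $I^\theta$ is convolution with an integrable kernel, so it is bounded on $L^1(0,T)$. Euler's beta integral gives
$$I^\theta k_a=\mathbf 1_{(a,T]}. \tag{8}$$

We recall Zähle's definition ([11]; [3, Section 4.1]) for the exponent pair $(1,\infty)$. Let $g$ be continuous and let $h(0+)$ exist. Suppose that $h-h(0+)=I^\theta u_0$ almost everywhere for some $u_0\in L^1$, and that some $v\in L^\infty$ satisfies
$$g(T)-g(a)=\int_0^Tk_a(t)\,v(t)\,dt\qquad(0\le a\le T). \tag{9}$$
Then
$$(\mathrm{ZS})\int_0^Th\,dg=\int_0^Tu_0v\,dt+h(0+)\,\big(g(T)-g(0)\big).$$
In Zähle's notation, $u_0=D^\theta_{0+}(h-h(0+))$ and $v=(-1)^\theta D^{1-\theta}_{T-}(g-g(T))$.

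If $h=I^\theta u$ almost everywhere with $u\in L^1$, and $h(0+)$ exists, we may take $u_0=u-h(0+)k_0$ by (8). By (9), the definition then reduces to
$$(\mathrm{ZS})\int_0^Th\,dg=\int_0^Tuv\,dt. \tag{10}$$

It is classical that Hölder functions are admissible integrators (see [8, §13]). We include the proof for completeness.

**Lemma 3.** *If $[g]_\beta<\infty$ and $1-\theta<\beta\le1$, then (9) holds for some bounded $v$.*

*Proof.* Extend $g$ by the constant $g(T)$ to the right of $T$, and set
$$v(s)=\frac{1-\theta}{\Gamma(\theta)}\int_0^\infty\big(g(s+w)-g(s)\big)\,w^{\theta-2}\,dw .$$
The integrand is dominated by the integrable function $[g]_\beta\min(w,T)^\beta w^{\theta-2}$, so $v$ is bounded.

If $g$ is $C^1$, Fubini's theorem gives $v(s)=\Gamma(\theta)^{-1}\int_s^T(t-s)^{\theta-1}g'(t)\,dt$. Hence $\int k_av=\int(I^\theta k_a)\,g'=g(T)-g(a)$ by (8).

In general, apply this to $g_n(t)=n\int_0^{1/n}g(t+w)\,dw$. These functions are $C^1$, are constant on $[T,\infty)$, converge to $g$, and satisfy $[g_n]_\beta\le[g]_\beta$. Dominated convergence gives (9). ∎

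**Proof of Theorem 1(b).** Take $v$ from Lemma 3 with $g=Y$. By (10), it suffices to find, almost surely, a function $u\in L^1$ with
$$I^\theta u=f\circ X\ \text{ a.e.},\qquad\int_0^Tuv\,dt=L. \tag{11}$$
This claim is linear in $f$ and depends on $f$ only through $f\circ X$. So we may again assume that $f$ is bounded and nondecreasing, and that (5) holds.

For an interval $J$ with endpoints $a<b$, put $k_J=k_a-k_b$. Then
$$I^\theta k_J=\mathbf 1_J\ \text{ a.e.},\qquad\int_0^Tk_Jv\,dt=\Delta_JY,\qquad\|k_J\|_{L^1}\le\frac{2|J|^{1-\theta}}{\Gamma(2-\theta)} .$$
The two identities follow from (8) and (9). For the inequality, note that $k_J$ is positive only on $(a,b]$ and that $\int_0^Tk_J\ge0$. Hence $\|k_J\|_{L^1}\le2\int_a^bk_a$.

By (3) and (5), the expression
$$u=m\,k_0+\int_m^M\sum_{J\in\mathcal E_{y(z)}}k_J\;dz$$
converges absolutely in $L^1$. By Fubini's theorem, $\int uv$ equals the right side of (6), and for almost every $t$,
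$$I^\theta u(t)=m+\int_m^M\mathbf 1\{X_t>y(z)\}\,dz .$$
By (5), $X_t\ne y(z)$ for almost every $(t,z)$. So by (4) the last expression equals $f(X_t)$ for almost every $t$. This proves (11). ∎

**Proof of Theorem A.** We may assume $\beta\le1$. Choose $\alpha$ with $1-\beta<\alpha<H-1/r$. By (H2) and Kolmogorov's continuity theorem, the continuous version of $X$, which is the one used in [3], is $\alpha$-Hölder. Theorem 1 gives almost sure convergence to Zähle's integral along every sequence of tagged partitions with $\|\pi_n\|\to0$. In particular the limit is a random variable, and both assertions follow.

The same holds for any other jointly measurable version of $X$. Almost surely, such a version agrees with the continuous one at the countably many tags of $(\pi_n)$ and at almost every time. So neither the sums nor (11) change. ∎

## 5. A complement: the rate of convergence

The proof of Theorem A is complete, and it did not use the exponent
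$$\kappa=\frac{rH}{1+r}$$
that appears in the statement. In [3] this exponent also governs the rate of convergence. We show that (7) recovers that rate, uniformly over partitions. Note that $\kappa>H-1/r$.

**Proposition 4.** *Let $X$ be continuous and satisfy (H1) and (H2). Let $Y$ be $\beta$-Hölder with $1-\kappa<\beta<1$, and let $f$ have locally finite variation. Then the conclusions of Theorem 1 hold. Moreover, for every $a<\kappa+\beta-1$, almost surely*
$$\sup_{\|\pi\|\le\delta}|S_\pi(f\circ X,Y)-L|=O(\delta^a)\qquad(\delta\downarrow0).$$

*Proof.* As before, assume that $f$ is bounded and nondecreasing. We use the quantitative form of Kolmogorov's theorem [4, Appendix A]: a continuous process on $[0,1]$ satisfying (H2) has $E[X]_\alpha^r\le C(\alpha,H,r)K^r$ for $0<\alpha<H-1/r$. Rescaling time gives
$$E\sup_{s:\,|s-t|\le h}|X_s-X_t|^r\le Ch^{Hr}.$$
If $d_y(t)\le h$, then either $|X_t-y|\le h^\kappa$ or $\sup_{|s-t|\le h}|X_s-X_t|>h^\kappa$. Since $(H-\kappa)r=\kappa$, (H1) and Markov's inequality give, for almost every $t$,
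$$P\big(d_y(t)\le h\big)\le(2\hat p_t+C)\,h^\kappa\qquad(y\in\mathbb R,\ h>0).$$
Sum over the ranges $2^{-j-1}\delta<d_y(t)\le2^{-j}\delta$ for $j\ge0$, and integrate in $t$ and $z$. This yields
$$E\,W_\theta(\delta)\le C_\theta\,(M-m)\,\delta^{\kappa-\theta}\qquad(0<\theta<\kappa). \tag{12}$$

Taking $\delta=T$ proves (5) for each such $\theta$. The Hölder continuity of $X$ was used only to obtain (5), so Sections 3 and 4 apply with any $\theta\in(1-\beta,\kappa)$.

Finally, (7) also holds with $\theta=1-\beta$. By (12), the series $\sum_n2^{an}W_{1-\beta}(2^{-n})$ has finite expectation, so its terms are almost surely bounded. Since $W_{1-\beta}(\delta)$ is nondecreasing in $\delta$, the rate follows. ∎
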